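\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Null}{Null}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\wh{\widehat}
\def\lra{\longrightarrow}

\title[Connectedness and ample normal bundles]{The Fulton--Hansen connectedness problem\\ for submanifolds with ample normal bundle}
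\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected submanifold of positive dimension and codimension $c$, with ample normal bundle, in a complex projective manifold $Z$. We determine the number of connected components of $f^{-1}(X)$ for every morphism $f$ from a normal projective variety to $Z$ whose image has dimension greater than $c$. This number is bounded independently of $f$. The connectedness predicted by Fulton and Hansen holds away from a proper closed subset of $Z$ if and only if $X$ is G3. We also show that $Z\setminus X$ contains only finitely many maximal complete subvarieties of dimension at least $c$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two subvarieties of a projective space meet as soon as their dimensions allow it. In 1979 Fulton and Hansen proved that one more dimension forces connectedness \cite{FH}. If $X\subset\P^n$ is irreducible of codimension $c$, and $f:V\to\P^n$ is a morphism from an irreducible projective variety, then
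\begin{align}
\dim f(V)\geq c\quad&\Longrightarrow\quad f^{-1}(X)\ \mbox{is nonempty},\label{eq:meet}\\
\dim f(V)> c\quad&\Longrightarrow\quad f^{-1}(X)\ \mbox{is connected}.\label{eq:conn}
\end{align}
We refer to \cite{FL81} for the many applications of this theorem.

A decade earlier Hartshorne had begun to study which properties of subvarieties of $\P^n$ follow from the ampleness of their normal bundles \cite{Ha68,Ha70}. In the same spirit, Fulton and Hansen proposed that (\ref{eq:conn}) should hold for a submanifold $X$ with ample normal bundle in any projective manifold $Z$.

A construction going back to Hartshorne shows that both (\ref{eq:meet}) and (\ref{eq:conn}) need a correction in this generality. Let a cyclic group $G$ of prime order $p>n$ act on $\P^n$ with weights $0,1,\dots,n$, and let $Z$ be a resolution of the isolated singularities of $\P^n/G$. A general linear subspace of dimension $d$, with $0<2d<n$, is disjoint from its other translates. It therefore maps isomorphically onto a submanifold $X\subset Z$ with normal bundle $\cO(1)^{\oplus (n-d)}$. The exceptional divisors of the resolution do not meet $X$. Moreover, the preimage of $X$ in the normalization of $Z$ in $\C(\P^n)$ has $p$ connected components.

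The second phenomenon is measured by the field $K(\wh Z)$ of formal rational functions along $X$, introduced by Hironaka and Matsumura \cite{HM}. Hartshorne proved that the degree
$$e(X):=[K(\wh Z):\C(Z)]$$
is finite when the normal bundle is ample, and $X$ is called G3 if $e(X)=1$. By a theorem of B\u adescu and Schneider \cite{BS}, this last condition is equivalent to the connectedness of $f^{-1}(X)$ for all \emph{surjective} morphisms $f$.

For morphisms which are not surjective, the results known to us require some further hypothesis. There are connectedness theorems when $Z$ is homogeneous \cite{Fa,De}, and when the cohomological dimension of $Z\setminus X$ is small, as it is for the ample and partially ample subvarieties of Ottem and Halic \cite{Ot12,Hal}. Statement (\ref{eq:meet}) is known when a multiple of $f(V)$ moves enough to reach $X$ \cite{FL82}. For subvarieties through a very general point it is known when the normal bundle is positive in the sense of Griffiths \cite{Pe}; see also \cite{BPS}. Under the ampleness assumption alone, Ottem showed that $X$ meets all but finitely many prime divisors \cite{Ot16}.

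It is then natural to ask what remains of (\ref{eq:meet}) and (\ref{eq:conn}) when nothing is assumed beyond the ampleness of the normal bundle. In this paper we show that the failure of both statements is governed by finitely many subvarieties of $Z$ and finitely many \'etale coverings, as it is in the example above.

\medskip
\noindent{\bf Outline.} Section \ref{sec:prelim} collects the facts on formal functions and $D$-modules that we use. In Section \ref{sec:complex} we prove that the formal cohomology of $Z$ along $X$, with poles allowed on an ample divisor, is a holonomic $D$-module in every degree smaller than $\dim X$. The proof combines the vanishing behind Hartshorne's finiteness theorem \cite{Ha68} with Bernstein's growth criterion \cite{Be}. The idea of using differential operators to obtain finiteness properties of formal and local cohomology comes from the work of Ogus and Lyubeznik \cite{Og,Ly}. In Section \ref{sec:restriction} we restrict these modules to subvarieties of $Z$.

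The main results are proved in Section \ref{sec:main}. In the following statements $Z$ is a complex projective manifold, and $X\subset Z$ is a connected submanifold of positive dimension and codimension $c$ with ample normal bundle. The first one concerns (\ref{eq:meet}) (Theorem \ref{thm:null}):

\begin{theorem*}
The union of all the irreducible closed subvarieties of $Z$ which have dimension at least $c$ and are disjoint from $X$ is Zariski closed.
\end{theorem*}

The second one concerns (\ref{eq:conn}) (Theorem \ref{thm:conn}):

\begin{theorem*}
There exist a partition of $Z$ into finitely many irreducible locally closed subvarieties $S_\alpha$, and finite \'etale morphisms $S'_\alpha\to S_\alpha$, with the following property. Let $f:V\to Z$ be a morphism from a normal irreducible projective variety, with $\dim f(V)>c$, sending the generic point of $V$ into $S_\alpha$. Then $f^{-1}(X)$ and $V\times_ZS'_\alpha$ have the same number of connected components. The covering of the open stratum is connected, of degree $e(X)$.
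\end{theorem*}

In particular, the number of connected components of $f^{-1}(X)$ is bounded by a constant that depends only on $X\subset Z$. We also obtain the following answer to the problem of Fulton and Hansen (Corollary \ref{cor:FH}):

\begin{corollary*}
The submanifold $X$ is G3 if and only if there exists a closed subset $T\subsetneq Z$ such that $f^{-1}(X)$ is connected for every morphism $f:V\to Z$ from an irreducible projective variety with $\dim f(V)>c$ and $f(V)\not\subset T$.
\end{corollary*}

We do not decide whether a G3 submanifold can have a disconnected preimage under a morphism with image in $T$; see Remark \ref{rem:special}.

\section{Formal functions and $D$-modules}\label{sec:prelim}

We work over $\C$. Varieties are irreducible and reduced, and $\P(\cG)$ denotes the bundle of rank one quotients of $\cG$. For background on formal geometry we refer to \cite{HM,Ha68,Ba}.

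\subsection{Formal cohomology}\label{ssec:formal}
Let $V$ be a projective variety, $Y\subset V$ a closed subscheme with ideal $\cJ$, and $\wh V$ the completion of $V$ along $Y$. For a coherent sheaf $\cF$ on $V$ we have
$$\HH^j(\wh V,\wh\cF)=\varprojlim_l\HH^j(V,\cF/\cJ^l\cF).$$
These groups are computed by the \v Cech complex of $\wh\cF$ with respect to any finite affine open covering of $V$. The sections of $\wh\cF$ over an affine open set $\Spec R$ are $\cF(\Spec R)\otimes_R\wh R$, where $\wh R$ is the $\cJ$-adic completion of $R$.

We recall the identity principle for formal sections.

\begin{lemma}\label{lem:identity}
Assume that $V$ is normal and $Y$ is connected. Let $y\in Y$ be a closed point and $\cF$ a line bundle on $V$. Then the complete local ring $\wh\cO_{V,y}$ is a domain, and the map $\HH^0(\wh V,\wh\cF)\to\cF_y\otimes\wh\cO_{V,y}$ is injective.
\end{lemma}

\begin{proof}
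Let $\Spec R\subset V$ be an affine open set on which $\cF$ is trivial. Since $R$ is excellent and normal, its completions are normal \cite[\S32]{Ma}. This gives the first assertion. It also shows that $\wh R$ is a finite product of domains $R_i$. The factors determine a partition of $Y\cap\Spec R$ into open and closed subsets, which are nonempty because $\cJ\wh R$ lies in the Jacobson radical. By Krull's intersection theorem, $R_i$ injects into $\wh\cO_{V,y'}$ for every closed point $y'$ of the corresponding subset.

Hence the closed points at which a formal section has zero expansion form an open and closed subset of $Y(\C)$, and the section is zero if this subset is all of $Y(\C)$.
\end{proof}

\subsection{Formal rational functions}\label{ssec:rational}
The ring $K(\wh V)$ of \emph{formal rational functions} consists of the global sections of the sheaf of total quotient rings of $\cO_{\wh V}$. If $V$ is normal and $Y$ is nonempty and connected, it is a field containing $\C(V)$ \cite{HM}. We will use the following theorem of Hartshorne \cite[\S6]{Ha68}: if $V$ is smooth and $Y$ is a connected submanifold of positive dimension with ample normal bundle, then $K(\wh V)$ is a finite extension of $\C(V)$.

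\subsection{Growth of cohomology}
We need the usual polynomial bound for two line bundles at once.

\begin{lemma}\label{lem:poly}
Let $L_1,L_2$ be line bundles on a projective variety, and let $\cG$ be a coherent sheaf whose support has dimension at most $m$. There exists a constant $C$ such that
$$h^j(\cG\otimes L_1^{a}\otimes L_2^{b})\leq C(1+a+b)^m\qquad\mbox{for all } j,a,b\geq0.$$
\end{lemma}

\begin{proof}
The case $m=0$ is clear, and we argue by induction. Write $L_1=\cO(H-H')$, where $H,H'$ are effective Cartier divisors containing no associated point of $\cG$. Then $\cG(-H')$ is a subsheaf of both $\cG$ and $\cG\otimes L_1$, and the two quotients have supports of dimension smaller than $m$. So increasing $a$ by one changes $h^j$ by $O((1+a+b)^{m-1})$. The same holds for $b$, and the statement follows by summation.
\end{proof}

\subsection{Holonomic modules}\label{ssec:Dmod}
We denote by $A_n=\C\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ the Weyl algebra, and we regard the zero module as holonomic. We will use three standard facts about algebraic $D$-modules.
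\begin{itemize}
\item[(D1)] Let $M$ be an $A_n$-module which is the union of subspaces $\Gamma_0\subset\Gamma_1\subset\cdots$ such that $x_i\Gamma_k+\partial_i\Gamma_k\subset\Gamma_{k+1}$ for all $i,k$, and $\dim\Gamma_k=O(k^n)$. Then $M$ is finitely generated and holonomic (\cite{Be}, \cite[Chapter~1, \S5]{Bj}).
\item[(D2)] Quotients of holonomic modules are holonomic. If $g$ is a morphism of smooth varieties and $M$ is a holonomic module on its target, then all the derived inverse images $L_pg^*M$ are holonomic \cite[\S\S3.1--3.2]{HTT}. Their underlying $\cO$-modules are the usual derived inverse images.
\item[(D3)] A holonomic module on a smooth variety is $\cO$-coherent on a dense open subset \cite[\S3.1]{HTT}.
\end{itemize}
It is essential for us that finite generation is a conclusion of (D1), and not a hypothesis.

\section{Formal cohomology with poles}\label{sec:complex}

In the rest of the paper we work in the following situation.

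\begin{setup}\label{set:main}
We denote by $Z$ a smooth projective variety of dimension $n$, and by $X\subset Z$ a smooth connected closed subvariety of dimension $d\geq1$ and codimension $c\geq1$, with ideal $\cI$. We assume that its normal bundle $\cN$ is ample, and we write $\wh Z$ for the completion of $Z$ along $X$.

We fix a finite affine open covering $\{Z_i\}$ of $Z$. For a nonempty set of indices $I$ we set $Z_I:=\bigcap_{i\in I}Z_i=\Spec R_I$, and denote by $\wh R_I$ the $\cI$-adic completion of $R_I$.
\end{setup}

\begin{definition}\label{def:chart}
A \emph{chart} is an open set $U=Z\setminus\Supp D$, with $D$ an effective ample divisor, on which there are regular functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega_U$. Given a chart we set $A:=\cO(U)$, and denote by $K^\bullet$ the \v Cech complex with terms
$$K^p:=\prod_{|I|=p+1}\wh R_I\otimes_{R_I}\cO(Z_I\cap U).$$
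\end{definition}

Charts are affine, and they form a basis of the topology of $Z$. Indeed, given a neighborhood of a point on which there are \'etale coordinates, we may choose an ample divisor that contains its complement and avoids the point.

\begin{remark}\label{rem:K}
The maps $A\to\cO(Z_I\cap U)$ and $R_I\to\wh R_I$ are flat, so $K^\bullet$ is a bounded complex of flat $A$-modules. For a coherent sheaf $\cF$ on $Z$ we have
$$\cF(U)\otimes_A\cO(Z_I\cap U)=\cF(Z_I\cap U)=\varinjlim_k\cF(kD)(Z_I).$$
Tensoring with $\wh R_I$ and taking cohomology we obtain
\begin{equation}\label{eq:colim}
\HH^j\big(K^\bullet\otimes_A\cF(U)\big)=\varinjlim_k\HH^j\big(\wh Z,\wh\cF(kD)\big).
\end{equation}
If $B$ is an $A$-algebra, then $\HH^0(K^\bullet\otimes_AB)$ is the equalizer of two algebra homomorphisms. It is therefore a $B$-algebra, functorially in $B$.
\end{remark}

The positivity of $\cN$ enters through the following quantitative form of Hartshorne's finiteness theorem \cite[\S5]{Ha68}.

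\begin{lemma}\label{lem:growth}
For every $j<d$ we have $\dim\HH^j(\wh Z,\cO_{\wh Z}(kD))=O(k^n)$ for $k\geq1$.
\end{lemma}

\begin{proof}
Let $\rho:\P(\cN)\to X$ be the projection, and $\xi$ the tautological class, which is ample. By Fujita's vanishing theorem \cite[Theorem~1.4.35]{La} there exists $l_0>0$ such that $\rho^*\omega_X\otimes\cO(l_0\xi+Q)$ has no higher cohomology for any nef divisor $Q$. Choose $a_0>0$ such that $a_0\xi-\rho^*(D|_X)$ is nef, and set $a:=l_0+a_0$. For $k\geq1$ and $l\geq ak$ the class $(l-l_0)\xi-k\rho^*(D|_X)$ is nef, so $\omega_X\otimes S^l\cN(-kD)$ has no higher cohomology. By Serre duality on $X$,
\begin{equation}\label{eq:vanishing}
\HH^j\big(X,S^l\cN^\vee(kD)\big)=0\qquad\mbox{for } j<d,\ k\geq1,\ l\geq ak.
\end{equation}
Now fix $j<d$ and consider the exact sequences
$$0\to S^l\cN^\vee(kD)\lra(\cO_Z/\cI^{l+1})(kD)\lra(\cO_Z/\cI^l)(kD)\to0.$$
By (\ref{eq:vanishing}), the second map is injective on $\HH^j$ for $l\geq ak$. Hence
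$$\dim\HH^j\big(\wh Z,\cO_{\wh Z}(kD)\big)\leq h^j\big((\cO_Z/\cI^{ak})(kD)\big)\leq\sum_{l=0}^{ak-1}h^j\big(X,S^l\cN^\vee(kD)\big).$$
Lemma \ref{lem:poly}, applied on the $(n-1)$-dimensional variety $\P(\cN^\vee)$, shows that the summands are $O(k^{n-1})$, uniformly for $l<ak$.
\end{proof}

The exponent in Lemma \ref{lem:growth} is exactly the one allowed in (D1). This leads to the main result of the section.

\begin{theorem}\label{thm:holonomic}
For every chart $U$ and every $j<d$, the $A$-module $M^j:=\HH^j(K^\bullet)$ is a holonomic $D$-module on $U$.
\end{theorem}

\begin{proof}
We divide the proof into three steps.

\medskip
\noindent{\em Step 1: The action of differential operators.}\par\medskip

Let $\partial_1,\dots,\partial_n$ be the vector fields on $U$ dual to $dx_1,\dots,dx_n$. Choose $b\geq1$ such that every $x_i$ is a section of $\cO_Z(bD)$ and every $\partial_i$ is a section of $T_Z((b-1)D)$. If $t$ is a local equation of $D$, we may write $\partial_i=t^{1-b}\theta$ with $\theta$ a regular vector field. For a regular function $\varphi$ we then have
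$$\partial_i(\varphi\, t^{-k})=\big(t\,\theta(\varphi)-k\,\varphi\,\theta(t)\big)\,t^{-k-b}.$$
Thus $\partial_i$ maps $\cO_Z(kD)$ to $\cO_Z((k+b)D)$, and $\cI^{l+1}(kD)$ to $\cI^l((k+b)D)$. It is therefore continuous for the $\cI$-adic topology, and it extends to the completions.

These extensions commute with restrictions to open subsets and with the inclusions $\cO_Z(kD)\subset\cO_Z((k+1)D)$. They define an endomorphism $\partial_i$ of the complex $K^\bullet$. The relations
$$[\partial_i,\partial_{i'}]=0,\qquad[\partial_i,u]=\partial_i(u)\quad(u\in A)$$
hold before completion, hence on $K^\bullet$ by continuity. So $K^\bullet$ is a complex of $D$-modules on $U$, and each $M^j$ is a $D$-module.

\medskip
\noindent{\em Step 2: Holonomicity over the Weyl algebra.}\par\medskip

The operators $x_i,\partial_i$ make $M^j$ an $A_n$-module. Let $\Gamma_k\subset M^j$ be the image of $\HH^j(\wh Z,\cO_{\wh Z}(bkD))$. By (\ref{eq:colim}) these subspaces form an increasing exhaustive filtration, and by Step 1 the operators $x_i,\partial_i$ map $\Gamma_k$ to $\Gamma_{k+1}$. Lemma \ref{lem:growth} gives $\dim\Gamma_k=O(k^n)$. By (D1), $M^j$ is a holonomic $A_n$-module.

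\medskip
\noindent{\em Step 3: Holonomicity on $U$.}\par\medskip

Consider the morphism $x=(x_1,\dots,x_n):U\to\C^n$. The inverse image under $x$ of the $A_n$-module $M^j$ is $A\otimes_{\C[x]}M^j$, with
$$\partial_i(u\otimes\mu)=\partial_i(u)\otimes\mu+u\otimes\partial_i\mu.$$
It is holonomic by (D2). The multiplication map $A\otimes_{\C[x]}M^j\to M^j$ is surjective and $A$-linear, and it commutes with the $\partial_i$. Therefore $M^j$ is holonomic on $U$.
\end{proof}

\section{Restriction to subvarieties}\label{sec:restriction}

We keep the assumptions of Setup \ref{set:main}. We first show that the complex $K^\bullet$ detects the connected components of the preimages of $X$.

\begin{lemma}\label{lem:components}
Let $U$ be a chart, and let $f:V\to Z$ be a finite morphism from a projective variety such that $f(V)\cap U\neq\emptyset$. Let $Y_1,\dots,Y_s$, with $s\geq0$, be the connected components of $f^{-1}(X)$. Then
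$$\HH^0\big(K^\bullet\otimes_A\C(V)\big)\simeq E_1\times\dots\times E_s,$$
where the $E_i$ are nonzero $\C(V)$-algebras. If $V$ is normal, they are domains.
\end{lemma}

\begin{proof}
Set $B:=\cO(f^{-1}(U))$, and let $\wh V$ be the completion of $V$ along $f^{-1}(X)$. Since $f$ is finite, the sets $f^{-1}(Z_I)$ are affine, and the completions of their coordinate rings are $\cO(f^{-1}(Z_I))\otimes_{R_I}\wh R_I$. Applying (\ref{eq:colim}) to $f_*\cO_V$ we get
$$\HH^0(K^\bullet\otimes_AB)=\varinjlim_k\HH^0\big(\wh V,\cO_{\wh V}(kf^*D)\big)=E'_1\times\dots\times E'_s,$$
where $E'_i$ is the contribution of the completion along $Y_i$. Each $E'_i$ is torsion free over $B$, because it is a submodule of the flat module $K^0\otimes_AB$.

Let $y\in Y_i$ be a closed point, and $t$ a local equation of $f^*D$ at $y$. Expansion at $y$ defines a ring homomorphism $E'_i\to\wh\cO_{V,y}[1/t]$. The target is nonzero, since $t$ is not a zero divisor in $\wh\cO_{V,y}$; hence $E'_i\neq0$. If $V$ is normal, Lemma \ref{lem:identity} shows that the homomorphism is injective and that its target is a domain. We conclude by setting $E_i:=E'_i\otimes_B\C(V)$.
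\end{proof}

Theorem \ref{thm:holonomic} says nothing about the cohomology of $K^\bullet$ in degree $d$. The next lemma shows that it does not interfere, as long as we restrict to subvarieties of small codimension.

\begin{lemma}\label{lem:basechange}
Let $R$ be a regular local ring of dimension $r$ with residue field $\kappa$. Let $L^\bullet$ be a bounded complex of flat $R$-modules, concentrated in nonnegative degrees, such that $\HH^j(L^\bullet)$ is free for all $j<m$. Then the natural map
$$\HH^0(L^\bullet)\otimes_R\kappa\lra\HH^0(L^\bullet\otimes_R\kappa)$$
is injective if $r\leq m$, and bijective if $r<m$.
\end{lemma}

\begin{proof}
It is an edge map of the spectral sequence
$$E_2^{-p,q}=\Tor^R_p(\HH^q(L^\bullet),\kappa)\ \Longrightarrow\ \HH^{q-p}(L^\bullet\otimes_R\kappa).$$
A nonzero term with $p>0$ has $q\geq m$ and $p\leq r$, so its total degree is at least $m-r$. If $r\leq m$ there are no nonzero terms of total degree $-1$, so no differential reaches $E^{0,0}$ and the map is injective. If $r<m$, then moreover $E^{0,0}$ is the only term of total degree $0$ which can be nonzero.
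\end{proof}

\begin{proposition}\label{prop:stratum}
Let $W\subset Z$ be a closed subvariety with $\dim W>c$. There exist a chart $U$, a smooth dense affine open subset $S\subset W\cap U$, and a finite \'etale $\cO(S)$-algebra $E_S$ with the following properties.
\begin{itemize}
\item[(1)] $E_S=0$ if and only if $W\cap X=\emptyset$.
\item[(2)] For every finite morphism $f:V\to W$ from a projective variety with $f(V)\cap S\neq\emptyset$, there is a homomorphism of $\C(V)$-algebras
\begin{equation}\label{eq:compare}
E_S\otimes_{\cO(S)}\C(V)\lra\HH^0\big(K^\bullet\otimes_A\C(V)\big),
\end{equation}
which is injective if $\dim V\geq c$, and bijective if $\dim V>c$.
\end{itemize}
These properties are preserved if $S$ is replaced by a dense affine open subset.
\end{proposition}

\begin{proof}
Set $r:=\codim_ZW$ and $m:=\dim W-c=d-r\geq1$. Choose a chart $U$ such that $W\cap U$ is nonempty and smooth, and let $B:=\cO(W\cap U)$.

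\medskip
\noindent{\em Step 1: Generic finiteness on $W$.}\par\medskip

Consider the spectral sequence
$$E_2^{-p,q}=\Tor^A_p(\HH^q(K^\bullet),B)\ \Longrightarrow\ \HH^{q-p}(K^\bullet\otimes_AB).$$
Its terms vanish for $p>r$, because $W\cap U$ is smooth of codimension $r$ in $U$. Hence a nonzero term of total degree smaller than $m$ has $q<m+r=d$. By Theorem \ref{thm:holonomic} and (D2), each of these finitely many terms is a holonomic $D$-module on $W\cap U$. By (D3), they become finitely generated over $B$ after inverting a nonzero element of $B$. The same is then true of $\HH^j(K^\bullet\otimes_AB)$ for $j<m$.

Localizing once more, we find a dense affine open subset $S\subset W\cap U$ such that
\begin{equation}\label{eq:free}
\HH^j\big(K^\bullet\otimes_A\cO(S)\big)\ \mbox{ is free of finite rank over $\cO(S)$, for all } j<m.
\end{equation}
We set $E_S:=\HH^0(K^\bullet\otimes_A\cO(S))$.

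\medskip
\noindent{\em Step 2: The comparison map.}\par\medskip

Let $f$ be as in (2). The generic point $\eta$ of $f(V)$ belongs to $S$, and $R:=\cO_{S,\eta}$ is a regular local ring of dimension
$$\dim W-\dim V=m-(\dim V-c).$$
By (\ref{eq:free}), Lemma \ref{lem:basechange} applies to $L^\bullet=K^\bullet\otimes_AR$. It shows that the map
$$E_S\otimes_{\cO(S)}\kappa(\eta)\lra\HH^0\big(K^\bullet\otimes_A\kappa(\eta)\big)$$
is injective if $\dim V\geq c$, and bijective if $\dim V>c$. Extending scalars from $\kappa(\eta)$ to $\C(V)$ we obtain (2).

\medskip
\noindent{\em Step 3: The generic fiber of $E_S$.}\par\medskip

We apply (2) and Lemma \ref{lem:components} to the normalization of $W$. They show that the finite $\C(W)$-algebra $E_S\otimes\C(W)$ is a product of domains, hence of fields, and that it is zero precisely when $W\cap X=\emptyset$. As $E_S$ is free, this proves (1). Since the characteristic is zero, $E_S$ becomes \'etale after shrinking $S$. The last assertion of the statement is clear.
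\end{proof}

For $W=Z$ the algebra that we have constructed is a familiar one.

\begin{lemma}\label{lem:open}
For every chart $U$ we have $\HH^0(K^\bullet)\otimes_A\C(Z)\simeq K(\wh Z)$.
\end{lemma}

\begin{proof}
By (\ref{eq:colim}), $\HH^0(K^\bullet)$ is the ring of formal rational functions which are sections of some $\cO_{\wh Z}(kD)$. Its localization is then a subring of the field $K(\wh Z)$.

Conversely, let $\varphi\in K(\wh Z)$. By Hartshorne's theorem (Section \ref{ssec:rational}), $\varphi$ is algebraic over $\C(Z)$. After multiplying it by a nonzero element of $A$, we may assume that
$$\varphi^s+u_1\varphi^{s-1}+\dots+u_s=0,\qquad u_i\in A.$$
Choose $k$ such that $u_i\in\HH^0(Z,\cO_Z(ikD))$ for all $i$. Let $\Spec R\subset Z$ be an affine open set on which $D$ has an equation $t$, small enough that $\varphi$ is represented by an element of the total quotient ring of $\wh R$. Then $t^k\varphi$ is integral over $\wh R$, and so it belongs to the normal ring $\wh R$. Thus $\varphi$ is a section of $\cO_{\wh Z}(kD)$.
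\end{proof}

\section{Intersection and connectedness theorems}\label{sec:main}

\subsection{Subvarieties disjoint from $X$}\label{ssec:null}

We denote by $\Null(X)$ the union of the closed subvarieties $V\subset Z$ such that $\dim V\geq c$ and $V\cap X=\emptyset$. For $c=1$ this is the null locus of the nef and big divisor $X$.

\begin{theorem}\label{thm:null}
Let $X\subset Z$ be as in Setup \ref{set:main}. Then $\Null(X)$ is Zariski closed. More precisely, there are finitely many closed subvarieties of $Z$, of dimension at least $c$ and disjoint from $X$, such that every closed subvariety with these two properties is contained in one of them.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the set of closed subvarieties of dimension at least $c$ which are disjoint from $X$, and let $W$ be an irreducible component of the closure of $\Null(X)$. It is enough to show that $W\in\mathcal V$.

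A member of $\mathcal V$ which is not contained in $W$ is contained in another component of the closure. So the members contained in $W$ have dense union in $W$. In particular $\dim W\geq c$, and if $\dim W=c$ then $W$ is itself a member.

Assume that $\dim W>c$, and let $S$ and $E_S$ be given by Proposition \ref{prop:stratum}. There exists $V\in\mathcal V$ such that $V\subset W$ and $V\cap S\neq\emptyset$. For this $V$ the map (\ref{eq:compare}) is injective, and its target is zero by Lemma \ref{lem:components}. The locally free module $E_S$ then has rank zero. By Proposition \ref{prop:stratum}(1), $W\cap X=\emptyset$.
\end{proof}

\begin{remark}\label{rem:numerical}
By a theorem of Fulton and Lazarsfeld \cite{FL82}, a subvariety $V$ of dimension $c$ which meets $X$, even improperly, satisfies $X\cdot V>0$. Hence, for subvarieties of dimension $c$, we have $X\cdot V=0$ if and only if $V$ lies in the proper closed subset $\Null(X)$.
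\end{remark}

\subsection{Connected components of preimages}\label{ssec:conn}

In the next statement the coverings are allowed to be empty or disconnected.

\begin{theorem}\label{thm:conn}
Let $X\subset Z$ be as in Setup \ref{set:main}. There exist a partition $Z=S_0\sqcup\dots\sqcup S_N$ into smooth locally closed subvarieties, with $S_0$ open, and finite \'etale morphisms $S'_\alpha\to S_\alpha$ of degrees $e_\alpha\geq0$, such that:
\begin{itemize}
\item[(1)] $S'_0$ is connected, with function field $K(\wh Z)$. In particular $e_0=e(X)$.
\item[(2)] Let $f:V\to Z$ be a morphism from a projective variety, with $\dim f(V)>c$, sending the generic point of $V$ into $S_\alpha$. Then $f^{-1}(X)$ has at most $e_\alpha$ connected components, and it is empty if and only if $e_\alpha=0$.
\item[(3)] If moreover $V$ is normal, then $f^{-1}(X)$ and $V\times_ZS'_\alpha$ have the same number of connected components.
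\end{itemize}
\end{theorem}

\begin{proof}\quad\par\medskip
\noindent{\em Step 1: Construction of the strata.}\par\medskip

We construct a decreasing sequence of closed subsets, starting from $T_0=Z$. If $T_\alpha\neq\emptyset$, choose an irreducible component $W$ of $T_\alpha$. When $\dim W>c$, let $S_\alpha\subset W$ be given by Proposition \ref{prop:stratum}, shrunk so that it meets no other component of $T_\alpha$, and set $S'_\alpha:=\Spec E_{S_\alpha}$. When $\dim W\leq c$, let $S_\alpha$ be any smooth dense open subset of $W$ which meets no other component, and set $S'_\alpha:=\emptyset$. In both cases $T_{\alpha+1}:=T_\alpha\setminus S_\alpha$ is closed, and the process ends because $Z$ is noetherian.

Since $n>c$, the stratum $S_0$ is of the first kind, and (1) follows from Lemma \ref{lem:open}. For a morphism as in (2) we have $\dim S_\alpha\geq\dim f(V)>c$, so the strata of the second kind play no role.

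\medskip
\noindent{\em Step 2: Finite morphisms from normal varieties.}\par\medskip

Let $f$ be as in (2), and assume that $f$ is finite and $V$ is normal. Let $s$ be the number of connected components of $f^{-1}(X)$. The morphism $f$ factors through the closure of $S_\alpha$. By Proposition \ref{prop:stratum}(2) and Lemma \ref{lem:components}, the finite $\C(V)$-algebra $E_{S_\alpha}\otimes\C(V)$ is a product of $s$ domains. Its spectrum therefore consists of $s$ points.

This spectrum is the generic fiber of $V\times_ZS'_\alpha\to f^{-1}(S_\alpha)$, which is a finite \'etale morphism to a dense open subset of the normal variety $V$. The connected components of $V\times_ZS'_\alpha$ are thus irreducible, and correspond to the points of the generic fiber. This proves (3) in the present case.

\medskip
\noindent{\em Step 3: The general case.}\par\medskip

If $V$ is normal, consider the Stein factorization $V\to V_1\to Z$ of $f$. The variety $V_1$ is normal and finite over $Z$, with image $f(V)$. The morphism $V\to V_1$ is proper and surjective, with connected fibers. So its base changes by $X\to Z$ and by $S'_\alpha\to Z$ induce bijections on connected components, and (3) follows from Step 2.

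The covering $V\times_ZS'_\alpha\to f^{-1}(S_\alpha)$ has degree $e_\alpha$, so (3) implies (2) for normal $V$. In general, the preimage of $X$ in the normalization of $V$ maps onto $f^{-1}(X)$, and (2) follows.
\end{proof}

We can now prove the corrected form of the statement proposed by Fulton and Hansen.

\begin{corollary}\label{cor:FH}
Let $X\subset Z$ be as in Setup \ref{set:main}, and consider the morphisms $f:V\to Z$ from projective varieties such that $\dim f(V)>c$.
\begin{itemize}
\item[(1)] The number of connected components of $f^{-1}(X)$ is bounded independently of $V$ and $f$.
\item[(2)] There exists a closed subset $T\subsetneq Z$ such that, whenever $f(V)\not\subset T$, this number lies between $1$ and $e(X)$. The value $e(X)$ is attained by a finite surjective morphism.
\item[(3)] $X$ is G3 if and only if there exists a closed subset $T\subsetneq Z$ such that $f^{-1}(X)$ is connected whenever $f(V)\not\subset T$.
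\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:conn}, the number $\max_\alpha e_\alpha$ is a bound as in (1), and $T:=Z\setminus S_0$ satisfies the first assertion of (2). Let $V$ be the normalization of $Z$ in a Galois closure of $K(\wh Z)$ over $\C(Z)$. Then $V\times_ZS'_0$ has $e(X)$ connected components, which gives the second assertion. Finally, (3) follows from (2).
\end{proof}

As in the case of the projective space, there is a consequence for fundamental groups. For $V=Z$, finiteness of the index is due to Napier and Ramachandran, who proved it for the topological fundamental group \cite{NR}.

\begin{corollary}\label{cor:pi1}
Let $f:V\to Z$ be as in Theorem \ref{thm:conn}(2), with $V$ normal, and let $Y$ be a connected component of $f^{-1}(X)$. Then the image of the homomorphism of \'etale fundamental groups $\pi_1^{\rm et}(Y)\to\pi_1^{\rm et}(V)$ has index at most $e_\alpha$. In particular the homomorphism is surjective if $X$ is G3 and $f(V)$ meets $S_0$.
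\end{corollary}

\begin{proof}
Let $G$ be a finite continuous quotient of $\pi_1^{\rm et}(V)$, with associated Galois covering $\widetilde V\to V$. Since $V$ is normal, $\widetilde V$ is irreducible. The index in $G$ of the image of $\pi_1^{\rm et}(Y)$ equals the number of connected components of the preimage of $Y$ in $\widetilde V$. This number is at most $e_\alpha$, by Theorem \ref{thm:conn} applied to $\widetilde V\to Z$. The image of $\pi_1^{\rm et}(Y)$ in $\pi_1^{\rm et}(V)$ is closed, so its index is the supremum of these indices.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{ssec:sharp}

\begin{remark}\label{rem:sharp}
The bounds on the dimensions cannot be lowered. General complete intersections of dimension $c-1$ avoid $X$ and have dense union in $Z$. General complete intersections of dimension $c$ and high degree meet $X$ in finite sets of arbitrarily large cardinality.

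Ampleness cannot be weakened to nefness in either theorem. Let $Z=\P^d\times\P^c$ and $X=\P^d\times\{z\}$, with $d\geq c$. The other fibers of the second projection are disjoint from $X$ and have dense union. Base changes by finite coverings of $\P^c$ give preimages of $X$ with arbitrarily many connected components.
\end{remark}

\begin{remark}\label{rem:special}
The strata other than $S_0$ cannot be omitted, even when $X$ is G3. If $d\geq2$ and we blow up a point of $Z\setminus X$, then $e(X)$ does not change, but the exceptional divisor has dimension greater than $c$ and misses $X$. So $e_\alpha$ may be smaller than $e(X)$. Our arguments do not decide whether it may be larger. If $e_\alpha\leq e(X)$ always holds, then the preimage of a G3 submanifold under any morphism with $\dim f(V)>c$ is either empty or connected.
\end{remark}

\end{document}
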